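\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\renewcommand{\AA}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\tZ}{{\tilde Z}}
\newcommand{\tD}{{\tilde D}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}

\title[Deformation equivalence of $\AA^1$-ruled surfaces]{Deformation equivalence of $\AA^1$-ruled affine surfaces over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
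Flenner, Kaliman and Zaidenberg classified, up to deformation equivalence, the normal affine surfaces with an $\AA^1$-fibration over an affine curve. We remove the assumption on the base. Two normal affine surfaces with rational singularities, whose minimal resolutions carry $\AA^1$-fibrations, are deformation equivalent if and only if their normalized extended graphs are connected by blowups, blowdowns and a generalized reversion. This covers all smooth affine surfaces of negative logarithmic Kodaira dimension. Over $\CC$ we deduce that the deformation class of such a smooth surface is determined by the diffeomorphism type of a completion together with the classes of its boundary components.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Affine surfaces fibered by affine lines rarely have a moduli space, but one can still ask for their deformation classes. Following \cite[Definition 3.1]{FKZ}, two normal surfaces are {\em deformations of each other} if they are fibers of a flat family over a connected base that has a {\em resolved completion}. This means a simultaneous minimal resolution, completed by a relative normal crossing divisor with constant dual graph. The equivalence relation so generated is {\em deformation equivalence}.

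By a {\em ruling} of a surface we mean a morphism onto a smooth curve whose generic fiber is the affine line. It is of {\em affine type} or of {\em complete type} according to the nature of this curve. Flenner, Kaliman and Zaidenberg \cite[Theorem 3.6]{FKZ} proved that a normal affine surface with a ruling of affine type is determined, up to deformation equivalence, by the genus of the base and the {\em normalized extended graph}. This is the dual graph of a standard boundary, together with the number of feathers created on each component. If the boundary is a zigzag, the graph is taken up to reversion.

For rulings of complete type the situation is different. Already the Danilov--Gizatullin surfaces carry such rulings with fibers of arbitrarily large multiplicity \cite{Du}. Moreover, a surface without any ruling of affine type can have two rulings with the same minimal completion, the same section at infinity, and different normalized extended graphs; see Example \ref{example}. One thus has to find out how all rulings of a given surface are related.

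It turns out that one kind of move is enough. Suppose that, after deleting some feathers and contracting some boundary components, a graph becomes a standard zigzag. Then we may reverse this zigzag and put the deleted part back. We call this again a {\em reversion}; see Definition \ref{def-rev}. Let us say that a normal affine surface is {\em $\AA^1$-ruled} if its minimal resolution has a ruling. The main result is the following.

\begin{thm}\label{main}
Let $V$ and $V'$ be $\AA^1$-ruled normal affine surfaces with at most rational singularities. Let $\Delta$ and $\Delta'$ be the normalized extended graphs, marked with the genus of the base, of arbitrary rulings of their minimal resolutions. Then $V$ and $V'$ are deformation equivalent if and only if $\Delta$ can be transformed into $\Delta'$ by finitely many blowups, blowdowns and reversions.
\end{thm}

If $V$ itself has a ruling, over any base, then its exceptional curves lie in fibers of a $\PP^1$-fibration, so its singularities are rational and the theorem applies. By \cite{MS, Ru} this includes all smooth affine surfaces of logarithmic Kodaira dimension $-\infty$. The theorem also applies to the quotients $\CC^2/G$ by finite linear groups. For two rulings of affine type, \cite{FKZ} gives the more precise information that one reversion of the standard graph suffices. At the other extreme, no reversion is needed if the base has positive genus or if there are three multiple fibers (Corollary \ref{norev}).

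As an application we obtain a description in terms of differential topology, analogous to the one known for anticanonical pairs \cite{Fr}.

\begin{thm}\label{diff}
Two smooth complex affine surfaces of logarithmic Kodaira dimension $-\infty$ are deformation equivalent if and only if they have SNC completions $(X,D)$ and $(X',D')$ with an orientation preserving diffeomorphism $X\to X'$ that carries the homology classes of the components of $D$ onto those of $D'$.
\end{thm}

We do not determine which graphs come from affine surfaces. Nor do we claim Theorem \ref{diff} for diffeomorphisms of the open surfaces alone.

The behavior of rulings in families was studied in \cite{GMM, DK}, where the issue is their existence. From \cite{FKZ} we take the normalized extended graph, the matching of feathers under the reversion of a zigzag, and the method of constructing complete families. To compare two rulings we move an ample class along a segment, as Hacon and McKernan do in their proof of the Sarkisov program \cite{HM}; see \cite{Mi} for log surfaces. The new point is that the resulting links can be expressed by reversions. This rests on a descent, which for chains is akin to Mori's division algorithm (see \cite{HTU}), and on an arithmetic argument that excludes the Platonic forks.

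The paper is organized as follows. Section 1 introduces graphs and reversions, and section 2 describes the contractions that we use. In section 3 we compare the rulings of a log del Pezzo surface of Picard number at most two, and in section 4 those of an arbitrary surface. Theorem \ref{main} is proved in section 5. The last section contains the example and the proof of Theorem \ref{diff}.

The ground field is algebraically closed, of arbitrary characteristic unless stated otherwise. Rulings with the same fibers are identified. We write $[[w_0,\ldots,w_n]]$ for a chain of smooth rational curves with self-intersections $w_i$. The determinant of a reduced divisor is that of the negative of its intersection matrix.

\section{Normalized graphs and reversions}

\subsection{Pairs}

\begin{defi}
A {\em pair} $(X,D)$ consists of a smooth projective surface $X$ and an SNC divisor $D$ such that
\begin{enumerate}[(P1)]
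\item the dual graph of $D$ is a tree;
\item the intersection matrix of $D$ is not negative semidefinite;
\item $U=X\setminus D$ contains no $(-1)$-curve.
\end{enumerate}
\end{defi}

These conditions depend only on $U$. They hold if $U$ is the minimal resolution of an $\AA^1$-ruled normal affine surface. Indeed, the ruling extends to a $\PP^1$-fibration of some completion, whose boundary is connected, supports a big divisor, and consists of a section and fiber components.

By (P1) and (P2) there is an effective divisor $A_D$ with support $D$ and with positive degree on every component of $D$. It is nef and big, and the curves orthogonal to it are those disjoint from $D$. By the Hodge index theorem and (P3),
\begin{equation}\label{minimal}
K_X\cdot E\ge 0\quad\text{for every effective divisor $E$ with }A_D\cdot E=0.
\end{equation}
Miyanishi, Sugie and Russell proved that a smooth rational surface with connected boundary and logarithmic Kodaira dimension $-\infty$ contains a cylinder $\AA^1\times C$. As complete curves in $U$ do not move, this gives the following.

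\begin{thm}[\cite{MS, Ru}]\label{MSR}
If $(X,D)$ is a pair, $X$ is rational and $K_X+D$ is not pseudoeffective, then $U$ has a ruling.
\end{thm}

We use two kinds of blowups of a point of $D$. In a {\em boundary blowup} the exceptional curve is added to the boundary. It is {\em inner} if the center is a node of $D$, and {\em outer} otherwise. In a {\em feather blowup} the center is a smooth point of $D$ and the new boundary is the proper transform of $D$. The exceptional curve is then a {\em feather}, and the component containing the center is its {\em mother}.

\begin{lem}\label{factor}
Let $(X,D)$ be a pair and $\sigma:X\to X_0$ a birational morphism onto a smooth surface such that $D_0=\sigma_*D$ is an SNC tree. Then $\sigma$ is a composition of boundary and feather blowups, $X_0\setminus D_0$ is an open subset of $U$, and $(X_0,D_0)$ is a pair.
\end{lem}

\begin{proof}
Factor $\sigma$ into blowups of points and argue upwards from $X_0$. Each center lies on the image of $D$. For otherwise its preimage in $X$ would be disjoint from the connected divisor $D$ and would contain a $(-1)$-curve. If the exceptional curve does not belong to $D$, then the center is not a node, since the proper transform of the boundary tree must stay connected. The remaining assertions follow.
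\end{proof}

\subsection{Normalized graphs}

Let $D$ be a connected SNC divisor on $X$, and let $\pi$ be a $\PP^1$-fibration of $X$ whose fiber class $F$ satisfies $F\cdot D=1$. Let $\Gamma$ be the weighted dual graph of $D$, let $H\subseteq D$ be the section of $\pi$, and let $g$ be its genus. For a component $C$ of $D$ let $\delta(C)$ be the number of classes $E\in\NS(X)$ with
\begin{equation}\label{delta}
E^2=K_X\cdot E=-1,\quad E\cdot F=0,\quad E\cdot C=1,\quad E\cdot C'=0
\end{equation}
for all other components $C'$ of $D$. We put $\Delta(\pi)=(\Gamma,H,g,\delta)$. On quadruples of this kind we consider two {\em operations}.

\begin{enumerate}
\item[(B)] Blow up an edge or a vertex of $\Gamma$. Keep $\delta$ on the old vertices. On the new vertex put $\delta=1$ if the blowup is an outer one at $H$, and $\delta=0$ otherwise.
\item[(F)] Lower the weight of a vertex $C$ by one and raise $\delta(C)$ by one.
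\end{enumerate}

\begin{lem}\label{rule}
A boundary blowup changes $\Delta(\pi)$ by {\rm (B)}. A feather blowup changes it by {\rm (F)}, applied to the mother.
\end{lem}

\begin{proof}
Contract $X$ to a $\PP^1$-bundle and let $E_i$ be the total transforms of the exceptional curves. The classes with $E^2=K_X\cdot E=-1$ and $E\cdot F=0$ are the $E_i$ and the $F-E_i$. A further blowup with exceptional curve $e$ thus adds the two classes $e$ and $F-e$, while the old classes keep their intersection numbers and are orthogonal to $e$. For a boundary blowup, $e$ does not satisfy \eqref{delta}. The class $F-e$ has degree one on $e$, and it is orthogonal to all other components exactly when the center lies on $H$ only. For a feather blowup, $e$ is counted for the mother and $F-e$ is not counted.
\end{proof}

A {\em star} is a quadruple in which $\Gamma$ consists of $H$ and some leaves of weight $0$, and $\delta=0$. A {\em normalized graph} is a quadruple obtained from a star by operations (B) and (F).

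Let $(X,D)$ be a pair. Contracting each fiber of $\pi$ onto its component that meets $H$, we obtain a $\PP^1$-bundle whose graph is a star, and no center lies on $H$. By Lemmas \ref{factor} and \ref{rule}, $\Delta(\pi)$ is a normalized graph, $\delta(H)=0$, and $\delta(C)$ is the number of feathers with mother $C$. Attaching $\delta(C)$ vertices of weight $-1$ to each $C$ therefore gives the normalized extended graph of \cite[Definition 3.2]{FKZ}. A ruling of $U$ is regular on a suitable completion, and by Lemma \ref{rule} its graph is well defined up to (B) and its inverse.

\subsection{Reversions}

Let $\Delta_0$ be a normalized graph with $g=0$ and $\delta(H)=0$ whose tree is a standard zigzag
\[
C_0+C_1+\ldots+C_n=[[0,0,w_2,\ldots,w_n]],\qquad n\ge 1,\quad w_i\le -2,\quad H=C_1 .
\]
An inner elementary transformation at a $0$-vertex changes $[[a,0,b]]$ into $[[a-1,0,b+1]]$. By such transformations the two zeros can be moved to the right, which yields $[[w_2,\ldots,w_n,0,0]]$. In this chain we take the last vertex but one as the section $H^\vee$. We give the vertex $C_i^\vee$ of weight $w_i$ the value $\delta(C_i)$, and the two $0$-vertices the value $0$. Call the result $\Delta_0^\vee$. The two chains have a smallest common inner blowup $\hat\Gamma$. Applying (B) we obtain two normalized graphs $\hat\Delta_0$ and $\hat\Delta_0^\vee$ on the same tree $\hat\Gamma$. The construction is symmetric in the two graphs.

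\begin{defi}\label{def-rev}
Two normalized graphs on the same tree differ by a {\em reversion} if they arise from some $\hat\Delta_0$ and $\hat\Delta_0^\vee$ by the same sequence of operations (B) and (F). Normalized graphs are {\em equivalent} if, up to isomorphism, they are connected by operations (B), their inverses, and reversions.
\end{defi}

The next lemma is the numerical part of the matching principle \cite[Proposition 3.12]{FKZ}.

\begin{lem}\label{matching}
Let $(X,D)$ be a pair with a regular ruling $\pi$ such that $\Delta(\pi)=\hat\Delta_0$. Then the last $0$-curve of the reversed zigzag defines a regular ruling $\pi^\vee$ with $\Delta(\pi^\vee)=\hat\Delta_0^\vee$.
\end{lem}

\begin{proof}
Let $\nu(C)$ count the classes that satisfy \eqref{delta} without the condition $E\cdot F=0$. This number is not affected by inner blowups and blowdowns that keep $C$. On the two standard completions $F$ is the extremal $0$-curve. Hence the functions $\delta$ of $\pi$ and $\pi^\vee$ agree with $\nu$ on $C_i$ and $C_i^\vee$ respectively, for $i\ge2$, and they vanish on the $0$-vertices.

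In the intermediate chain $[[\ldots,w_{i-1},0,0,w_i,\ldots]]$ the second $0$-curve $\Phi$ has the neighbors $C_i^\vee$ and $C_i$. The map $E\mapsto\Phi-E$ is a bijection between the classes counted by $\nu(C_i)$ and those counted by $\nu(C_i^\vee)$. Now apply Lemma \ref{rule}.
\end{proof}

We need a form of equivalence that survives the addition of feathers.

\begin{defi}
Two normalized graphs on the same tree are {\em linked} if they are equivalent after every common sequence of operations (B) and (F), including the empty one. Two rulings of $U$ are {\em linked} if so are their graphs on a completion where both are regular.
\end{defi}

Graphs that differ by a reversion are linked. A sequence of operations and a sequence of blowups of the same tree can be completed to a common sequence: identify the inner blowups that occur in both, and keep all other steps separate. The outcome, including $\delta$, does not depend on which of the two is performed first. Thus two graphs are linked as soon as they become so after common blowups. It follows that for rulings the definition does not depend on the completion and gives an equivalence relation.

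\begin{prop}\label{affine}
Any two rulings of affine type on a smooth affine surface are linked.
\end{prop}

\begin{proof}
We use the following results of Gizatullin and Danilov \cite{Gi, DG}; see also \cite[Proposition 2.3.3]{FKZ2}, \cite{BD}, and \cite[Remarks 1.7 and proof of Theorem 3.11]{FKZ}. If there are two distinct rulings of affine type, then each is defined by the first $0$-curve of a completion by a standard zigzag. Any two such completions are connected by reversions of standard zigzags and by elementary transformations at the extremal $0$-curve. The latter do not change the ruling. The former replace it by a linked one, by Lemma \ref{matching}.
\end{proof}

\section{Contractions of pairs}

\subsection{Extending rulings}

Let $\sigma:(X,D)\to(X_0,D_0)$ be as in Lemma \ref{factor}, and put $W=X_0\setminus D_0\subseteq U$. A surface $Y$ obtained from $X_0$ by boundary blowups is {\em admissible} if the center on $X$ of every boundary component of $Y$ lies in $D$. A ruling of $W$ is {\em admissible} if it is regular on an admissible surface.

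\begin{lem}\label{extend}
\begin{enumerate}[\rm (a)]
\item Admissible rulings of $W$ extend to rulings of $U$. If two of them are linked on $W$, then they are linked on $U$.
\item An inner blowup of an admissible surface is admissible, and so is an outer blowup at a general point of a boundary component.
\item If $X$ is rational and $W$ has a ruling of affine type, then it has an admissible one.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Two admissible surfaces are dominated by a third. So let both rulings be regular on an admissible $Y$. The smallest smooth surface $X_1$ dominating $X$ and $Y$ is obtained from $X$ by boundary blowups, and its boundary maps onto that of $Y$. By Lemma \ref{factor}, $X_1\to Y$ consists of boundary and feather blowups. By Lemma \ref{rule} the two graphs on $X_1$ arise from those on $Y$ by the same operations.

(b) The morphism $X_1\to Y$ is an isomorphism over a general boundary point. Over a node it is either an isomorphism or begins with a boundary blowup.

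(c) The given ruling is regular on a boundary blowup of $X_0$, with a whole fiber in the boundary. Repeat these blowups, choosing general centers for the outer ones. The resulting surface is admissible by (b), and its boundary has the same dual graph. So the boundary supports a nef divisor $\Phi$ with $\Phi^2=0$ and $K\cdot\Phi=-2$ that has degree one on the boundary. The pencil $|\Phi|$ is the required ruling.
\end{proof}

\subsection{Extremal contractions}

We use the minimal model program for dlt surfaces with real coefficients, which holds in every characteristic \cite{Fu, Ta}. Recall from the classification of dlt surface germs \cite[\S 3.3]{Ko} that a reduced boundary has smooth components, which cross transversally and only at smooth points of the surface. A singular point on the boundary is resolved by a chain of curves of weights $\le-2$, and the boundary meets this chain transversally in one end component. We call the determinant of the chain the {\em order} of the point.

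\begin{lem}\label{mmp}
Let $(X,D)$ be a pair and $f:X\to Z$ a composition of birational extremal contractions that are negative for $K_X+D$. Let $\tZ\to Z$ be the minimal resolution, and let $D_Z$ and $\tD$ be the images of $D$.
\begin{enumerate}[\rm (a)]
\item All exceptional curves of $\tZ\to Z$ belong to $\tD$, and $K_\tZ+\tD$ is the pullback of $K_Z+D_Z$ plus an effective divisor supported on $\tD$.
\item $Z$ is smooth outside $D_Z$, and $\tD$ is an SNC tree. Thus Lemma \ref{factor} applies to $X\to\tZ$.
\end{enumerate}
\end{lem}

\begin{proof}
The log surface $(Z,D_Z)$ is dlt, and $K_X+D=f^*(K_Z+D_Z)+N$, where $N$ is effective and its support is the whole exceptional locus. Let $\tilde N$ be the image of $N$ on $\tZ$. Since $K_\tZ$ is nef over $Z$, the divisor $\tD-\tilde N$ is effective. This proves (a).

As $\tD$ is connected and $D_Z\neq0$ by (P2), all singular points lie on $D_Z$. By the classification just recalled, $\tD$ is SNC and consists of the proper transform of $D_Z$ with chains attached to it. Finally, $f$ is an isomorphism over every node of $D_Z$, because the blowup of such a node would have coefficient $\le0$ in $N$. A cycle in $\tD$ would therefore lift to $D$.
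\end{proof}

\section{Rulings of log del Pezzo surfaces}

This section is devoted to the proof of the following result.

\begin{prop}\label{delpezzo}
In the situation of Lemma \ref{mmp} assume that $Z$ is rational, that $-(K_Z+D_Z)$ is ample, and that $\rho(Z)\le2$. Then $W=Z\setminus D_Z$ is affine, it has a ruling of affine type, and any two of its rulings are linked.
\end{prop}

A complete curve in $W$ would have negative canonical degree, contrary to \eqref{minimal}. So $A_\tD$ is ample and $W$ is affine. By Theorem \ref{MSR} it has a ruling. In view of Proposition \ref{affine} it suffices to show that every ruling $\pi$ of complete type is linked to one of affine type. Let $M(\pi)$ be the product of the multiplicities of all components of fibers of $\pi$ in $W$. We shall link $\pi$ to a ruling $\pi'$ that either is of affine type or satisfies $M(\pi')<M(\pi)$. Induction then completes the proof.

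For the rest of this section $(X,D)$ denotes a completion of $W$ on which $\pi$ is regular.

\subsection{The boundary and the fibers}

The difference between the Picard number and the number of boundary components is the same for $X$ and for $Z$, so it is at most $1$. On $X$ it equals $1+\sum(s_t-1)$, where $s_t\ge1$ is the number of components of the fiber over $t$ in $W$. Hence all fibers in $W$ are irreducible, and $D_Z=G$ is irreducible.

If $d_j$ are the orders of the singular points of $Z$, then by adjunction
\begin{equation}\label{adjunction}
(K_Z+G)\cdot G=-2+\sum_j(1-1/d_j).
\end{equation}
This number is negative. So there are at most three singular points, and if there are three, their orders form a Platonic triple $(2,2,k)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$.

Call a boundary component {\em essential} if at least three of the branches at it cannot be contracted to smooth points. Boundary blowups and blowdowns preserve the essential components and the determinants of their non-contractible branches. Comparing with $\tZ$ we obtain:
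\begin{enumerate}
\item[($*$)] Only $G$ can be essential in $D$. If it is, it has exactly three non-contractible branches, and their determinants form a Platonic triple.
\end{enumerate}

A $(-1)$-curve of $D$ that lies in a fiber has at most two neighbors in $D$. Contracting such curves, we may assume that there are none. Every singular fiber then has support $T_i+E_i$. Here $T_i$ is a branch of $D$ at $H$ with all weights $\le-2$, and $E_i$ is the only $(-1)$-curve of the fiber, of multiplicity $m_i\ge2$. The lattice of fiber components modulo $F$ is unimodular, and $T_i$ spans a sublattice of index $m_i$. So $\det T_i=m_i^2$. As a Platonic triple contains the number $2$, ($*$) shows that there are at most two singular fibers.

Such a fiber arises from a smooth one by blowups off $H$, each centered on the preceding exceptional curve. The second center is the node of the fiber, and the last blowup is a feather blowup. Let $B_i$ be the last curve created in the first run of blowups at nodes. At that stage the fiber is a chain, one end of which meets $H$. In suitable local coordinates on the $\PP^1$-bundle, $B_i$ is a toric divisor with coprime weights $(n_i,n_i')$, where $n_i\ge2$ is its multiplicity in the fiber. Consequently
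\begin{equation}\label{coprime}
\text{the log discrepancy $n_i+n_i'$ of $B_i$ is prime to $n_i$.}
\end{equation}
The part $L_i$ of the chain beyond $B_i$ has determinant $n_i$.

The remaining blowups take place over one point of $B_i$, which is not a node. If only the feather blowup remains, we call the fiber {\em simple}; then $T_i$ is a chain and $m_i=n_i$. Otherwise $D$ has a third branch $T_i'$ at $B_i$. If two fibers were not simple, both curves $B_i$ would be essential, contrary to ($*$).

We now choose two fibers, numbered $0$ and $1$, that include all singular ones. We arrange that fiber $1$ is simple or smooth, and that $m_0\ge m_1$ if fiber $0$ is simple. For a smooth fiber $1$ we let $E_1$ be the fiber itself and $m_1=1$. If there is no singular fiber at all, we blow up the point where $H$ meets fiber $0$, and let $B_0$ be the exceptional curve and $E_0$ the old fiber. We regard this fiber as simple, with $m_0=n_0=1$ and $L_0=\emptyset$. In all cases put
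\[
p=m_1,\qquad n=n_0,\qquad B=B_0 .
\]

\subsection{A new ruling}

Contract $E_0$, together with $T_0'$ if it is present, to a point $x\in B$. We obtain a completion $(X_0,D_0)$ of the affine surface $W_0=W\setminus E_0$. Its boundary is a chain
\[
D_0=\Sigma+B+L_0,
\]
where $\Sigma$ is the part containing $H$. On $W_0$ the ruling $\pi$ has base $\AA^1$ and irreducible fibers. For any such ruling the Picard group is the direct sum of the groups $\ZZ/m\ZZ$, where $m$ runs over the multiplicities of the fibers. So $\Pic W_0$ has order $p$, and $|\det D_0|=p^2$.

Write $D_0=C_1+\ldots+C_s$, starting at the free end of $\Sigma$. Put $u_0=(0,1)$, $u_1=(1,0)$ and $u_{i+1}=-u_{i-1}-C_i^2u_i$. The first coordinate of $u_i$ is $\det(C_1+\ldots+C_{i-1})$. Since $D_0$ is not negative definite, there is a least $j\le s$ for which the first coordinate of $u_{j+1}$ is not positive. Then $-u_0$ lies in the cone spanned by $u_j$ and $u_{j+1}$. If $j=s$, it lies in the interior, because $\det D_0\neq0$.

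Subdivide this cone as in toric geometry, by blowing up over the node $C_j\cap C_{j+1}$. If $j=s$, let a general arc transversal to $C_s$ play the role of $C_{s+1}$. We arrive at a boundary chain with a component $H'$ that corresponds to $-u_0$. Let $\Phi$ be the sum of the components preceding $H'$, with the first coordinates of their vectors as multiplicities. The recursion shows that $\Phi$ is nef, with $\Phi^2=0$, $K\cdot\Phi=-2$ and $\Phi\cdot H'=1$. So $\Phi$ defines a ruling $\pi'$ of affine type on $W_0$.

This ruling is admissible for $X\to X_0$ by Lemma \ref{extend}(b). By Proposition \ref{affine} and Lemma \ref{extend}(a), it extends to a ruling of $W$ that is linked to $\pi$.

If $\Sigma$ is not negative definite, then $\Phi$ does not pass through $x$. So $\pi'$ is of affine type on $W$, and we are done.

Assume that $\Sigma$ is negative definite, and put $d=\det\Sigma$. Then $B$ has multiplicity $d$ in $\Phi$, whereas it had multiplicity $n$ in the fiber of $\pi$. Hence $E_0$ has multiplicity $m_0d/n$ for $\pi'$. As the components of $D_0$ are linearly independent and $\Pic W_0$ has order $p$, the ruling $\pi'|W_0$ has base $\AA^1$ and irreducible fibers, and the product of their multiplicities is $p$. Thus
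\[
M(\pi')=M(\pi)\,d/n ,
\]
and Proposition \ref{delpezzo} is a consequence of the following lemma.

\subsection{The descent}

\begin{lem}
We have $d<n$.
\end{lem}

\begin{proof}
Let $Y$ be obtained from $X_0$ by contracting $\Sigma$ and $L_0$. It has Picard number one, and on $Y$ we have
\[
B^2=\frac{p^2}{dn},\qquad (K_Y+B)\cdot B=-\frac{d+n}{dn}.
\]
If fiber $0$ is simple, then $D$ differs from $D_0$ only in that the weight of $B$ is lowered by one. So (P2) gives $p^2>dn$. Since $p\le n$, we get $d<n$.

Suppose now that fiber $0$ is not simple and that $d\ge n\ge2$. We derive a contradiction. The curve $B$ is essential, so $B=G$ by ($*$). With $c=\det T_0'$, the triple $(d,n,c)$ is Platonic. Intersection numbers on $Z$ can be computed on $X$, by projecting orthogonally to the three branches at $G$. So we may regard $Z$ as their contraction, with a morphism $h:Z\to Y$ that contracts $E_0$ to the smooth point $x$. Since $\det(T_0'+E_0)=1$, we have $E_0^2=-1/c$ on $Z$. Write
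\[
G=h^*B-aE_0,\qquad K_Z+G=h^*(K_Y+B)+bE_0
\]
with integers $a>0$ and $b$. Comparison with \eqref{adjunction} gives $ab=c-1$. Put $r=(d+n)/p$, so that $K_Y+B\equiv-(r/p)B$. The inequalities $G^2>0$ and $(K_Z+G)^2>0$ now read
\begin{equation}\label{ineq}
p^2c>a^2dn,\qquad r^2c>b^2dn .
\end{equation}

There is a second way to compute $K_Y$. The canonical class of $X_0$ is $-2H$, plus a multiple of $F$, plus the exceptional curves over the $\PP^1$-bundle weighted with their discrepancies. On $Y$ we have $F\equiv nB\equiv pE_1$, and $H$ is contracted. Hence $K_Y+B\equiv kE_1+yB$ with integers $k$ and $y$. Here $y$ is congruent modulo $n$ to the log discrepancy of $B$. If $p>1$, then $k$ is the discrepancy of $E_1$, which equals the log discrepancy of $B_1$. By \eqref{coprime},
\begin{equation}\label{congruence}
-r=kn+yp,\qquad \gcd(k,p)=\gcd(y,n)=1 .
\end{equation}
In particular $r$ is an integer.

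Consider the positive integers $u=pb$ and $v=ra$, and let $\mu$ be their minimum. We have $uv=(d+n)(c-1)\ge4$, and \eqref{ineq} says that $\mu^2c>(c-1)^2dn$. Since $\mu^2=uv-\mu|u-v|$, this becomes
\begin{equation}\label{key}
c\,\mu\,|u-v|<(c-1)N,\qquad\text{where }N=dn+dc+nc-dnc .
\end{equation}
For the four kinds of Platonic triples $N$ equals $4$, $3$, $2$ and $1$ respectively.

If $u\neq v$, then $\mu|u-v|\le3$, so $\{u,v\}$ is $\{1,4\}$, $\{2,3\}$ or $\{3,4\}$. In the first two cases $uv=(d+n)(c-1)$ forces $c=2$, and then the left side of \eqref{key} is at least $4$, which is too large. In the third case \eqref{key} forces $c\ge5$, so $uv\ge16$, which is false. Thus $u=v$, and $(d+n)(c-1)$ is a square.

For the triples $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$, in any order, this product is one of $6$, $7$, $8$, $10$, $12$, $14$, $15$, $20$. So the triple is $(2,2,k)$. As $d\ge n$, we have $n=2$, and $c=2$ or $d=2$. If $c=2$, then $a=b=1$ and $p=r$. By \eqref{congruence} $p$ divides $2$, and $p^2=d+2$ again gives $d=2$. So $pr=4$ in every case. Since $y$ is odd, \eqref{congruence} shows that $r\equiv p \bmod 2$, whence $p=r=2$. But then $-2=2k+2y$ with $k$ and $y$ both odd, which is impossible modulo $4$.
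\end{proof}

\section{Comparison of rulings}

\begin{thm}\label{compare}
For a pair $(X,D)$, any two rulings of $U=X\setminus D$ are linked. In particular their normalized graphs are equivalent.
\end{thm}

\begin{proof}
An irrational surface has at most one ruling. So let $X$ be rational, and let $\pi_0$ and $\pi_1$ be two rulings, which we may assume to be regular on $X$. The class $\Theta=K_X+D$ has degree $-1$ on their fibers, so it is not pseudoeffective.

\smallskip\noindent{\em Step 1: the two types of ample classes.}
For an ample real class $A$ let $\tau(A)>0$ be the least number such that $\Theta_A=\Theta+\tau(A)A$ is pseudoeffective. The function $\tau$ is continuous, and $\Theta_A$ is not big. Let $\Theta_A=P_A+N_A$ be the Zariski decomposition. The minimal model program for $\Theta_A$ yields the contraction $f_A:X\to Z_A$ of the support of $N_A$. Its steps are $\Theta$-negative, because the image of $A$ stays ample. So Lemma \ref{mmp} applies to $f_A$.

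If we continue with the program for $\Theta$ with scaling of $A$, we reach a Mori fiber space from whose base $P_A$ is pulled back. If this base is a curve, its fiber class $F$ on $X$ satisfies $\Theta\cdot F<0$. Then $F\cdot D=1$, since $F\cdot D\ne0$ by (P2). There are thus two possibilities:
\begin{enumerate}[(I)]
\item $P_A$ is a positive multiple of the fiber class of a ruling $\pi_A$, which is regular on $Z_A$;
\item $P_A=0$, and then $-(K_{Z_A}+D_{Z_A})$ is ample.
\end{enumerate}
Call $A$ {\em good} if it is of type (I), or of type (II) with $\rho(Z_A)\le2$. To a good $A$ we attach a class $\ell(A)$ of linked rulings of $U$. For type (I) it is the class of $\pi_A$. For type (II) it is the class of the rulings of $Z_A\setminus D_{Z_A}$ that are admissible for $X\to\tZ_A$. These exist and are linked on $U$, by Proposition \ref{delpezzo} and Lemma \ref{extend}.

\smallskip\noindent{\em Step 2: $\ell$ is locally constant.}
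Let $A$ be of type (I), with fiber class $F$, and let $A'$ be close to $A$. The fiber components span the hyperplane $F^\perp$. The class $F$ lies in the relative interior of the cone that they generate, and so does $\Theta_A$. Write $\Theta_{A'}=sA+w$ with $w\in F^\perp$. Then $w$ also lies in the relative interior of this cone. We have $s\ge0$ because $F$ is nef, and $s\le0$ because $\Theta_{A'}$ is not big. Hence $\Theta_{A'}-\varepsilon F$ is effective and vertical for some $\varepsilon>0$. It follows that $A'$ is of type (I), with $\pi_{A'}=\pi_A$.

Let $A$ be good of type (II), and let $A'$ be close to $A$. The steps of $f_A$ are negative also for $\Theta_{A'}$, so $f_{A'}$ factors through $f_A$. If $A'$ is of type (I), then $\pi_{A'}$ is regular on $\tZ_A$ and hence admissible. If $A'$ is of type (II), take a ruling that is regular on an admissible blowup $Y$ of $\tZ_{A'}$. The smallest smooth surface dominating $Y$ and $\tZ_A$ is an admissible blowup of $\tZ_A$. In both cases $\ell(A')=\ell(A)$.

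\smallskip\noindent{\em Step 3: a good segment.}
Let $F_i$ be the fiber class of $\pi_i$, and let $A$ be ample. For $m\gg0$ the class $\Theta+(A+mF_i)/(A\cdot F_i)$ lies in $F_i^\perp$ and exceeds $F_i$ by an effective class. So $A+mF_i$ is of type (I) with ruling $\pi_i$. By Step 2 there is an open set of ample classes $A_i$ with this property.

For $A$ of type (II), the class $\Theta_A$ lies in the span of the curves contracted by $f_A$. This is a rational subspace of codimension $\rho(Z_A)$. Fix a subspace of codimension at least $3$. The couples $(A_0,A_1)$ for which it contains some $\Theta+\alpha A_0+\beta A_1$ with $(\alpha,\beta)\ne(0,0)$ form a set of measure zero. As there are only countably many rational subspaces, we can choose $A_0$ and $A_1$ so that the whole segment between them is good. By Step 2, $\ell(A_0)=\ell(A_1)$.
\end{proof}

\section{Deformation equivalence}

\subsection{Deformation invariance of the graph}

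Locally in the \'etale topology of the base, a $(-1)$-curve of a fiber extends to a family and can be contracted in it, and a boundary blowup of a fiber extends to a blowup along a section \cite[Lemmas 2.5, 2.6 and 2.8]{FKZ}. We use these facts without further mention.

\begin{prop}\label{invariance}
Let $\cX\to S$ be a smooth proper family of surfaces over a connected base, with a relative normal crossing divisor $\cD$ of constant dual graph. If one fiber is a pair whose open part has a ruling, then this holds for all fibers, and the graphs of all these rulings are equivalent.
\end{prop}

\begin{proof}
We may assume that $S$ is a smooth curve. Conditions (P1) and (P2) concern only the dual graph. A $(-1)$-curve in the open part of one fiber would extend to the geometric generic fiber. It would then specialize in every fiber to an effective divisor violating \eqref{minimal}. So all fibers are pairs.

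Suppose that the open part of $X_s$ has a ruling. After blowups along sections it is regular on $X_s$. The contraction of $X_s$ to a $\PP^1$-bundle extends to the nearby fibers. So does the bundle structure, because its fibers have trivial normal bundle. The section, the fiber class and the exceptional classes give bases of the N\'eron--Severi groups, in which the canonical class and the boundary classes are constant. By \eqref{delta}, the nearby fibers have rulings with the same graph.

In view of Theorem \ref{compare}, it remains to prove that if the geometric generic fiber has a ruling, then so has every closed fiber $(X,D)$. After a finite base change, the generic fiber contains a nef curve $F$ with $(K+D)\cdot F<0$, namely a general member of the ruling. Let $F_0$ be its effective specialization on $X$.

Suppose that $K_X+D$ is pseudoeffective. Then there is $f:X\to Z$ as in Lemma \ref{mmp} with $K_Z+D_Z$ nef. In a boundary or feather blowup, the new log canonical divisor is the pullback of the old one plus $0$ or $1$ times the exceptional curve. So by Lemma \ref{mmp}, $K_X+D=P+N'$, where $P$ is nef and $N'$ is a nonnegative combination of components of $D$ and of total transforms of the exceptional curves of $X\to\tZ$. All terms of $N'$ deform to effective divisors on the generic fiber. Hence $N'\cdot F_0\ge0$. Since also $P\cdot F_0\ge0$, this is a contradiction.

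Thus $K_X+D$ is not pseudoeffective. If $X$ is rational, Theorem \ref{MSR} applies. Otherwise $X$ has a $\PP^1$-fibration over a curve of positive genus. It deforms to the unique $\PP^1$-fibration of the generic fiber, so its fibers have degree one on $D$.
\end{proof}

\subsection{Complete families}

The following construction adapts the one in \cite[\S 4.1]{FKZ} to a section of arbitrary self-intersection.

\begin{lem}\label{family}
Let $\Delta$ be the graph of a pair with a regular ruling. There is a projective family of ruled pairs with graph $\Delta$, over a smooth irreducible base $S_\Delta$, in which every such pair occurs. In a general member the feathers are disjoint $(-1)$-curves, each meeting its mother.
\end{lem}

\begin{proof}
Consider first a $\PP^1$-bundle over a curve of genus $g$, with a section $H$ of self-intersection $e$. Fix $N\ge0$ with $e-N<2-2g$, and perform elementary transformations at $N$ distinct points of $H$. The new section has a normal bundle $L$ of degree $e-N$. Since $H^1(L^{-1})=0$, the new bundle is $\PP(\cO\oplus L)$. Thus the original bundle is recovered from the curve, the line bundle $L$, and $N$ points outside the section in distinct fibers. By \cite{DM} these data all occur in one family with smooth irreducible base; cf.\ \cite[4.2]{FKZ}. Choosing in addition the distinct fibers that belong to the boundary, we obtain a family for the star of $\Delta$.

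The weights $C^2+\delta(C)$ determine the combinatorial type of the boundary blowups that lead from this star to $\Delta$. Fix an order for them. Perform the $\delta(C)$ feather blowups on $C$ as soon as $C$ is present. Every pair with graph $\Delta$ can be obtained in this order. Indeed, blowups with distinct centers commute, and a feather blowup at a point of $C$ cannot be preceded by a boundary blowup at the same point, which would make this point a node.

In each step the center is either a prescribed node or an arbitrary smooth point of the boundary on a prescribed component. So each step replaces the base by a variety that is smooth over it, with irreducible fibers. All members are pairs by Proposition \ref{invariance}. For general choices no center lies on a feather.
\end{proof}

\begin{lem}\label{blowdown}
Let $S^\circ\subseteq S_\Delta$ be the set of points $s$ for which $X_s\setminus D_s$ is the minimal resolution of a normal affine surface $V_s$ with rational singularities. Then $S^\circ$ is open, and all $V_s$ with $s\in S^\circ$ are deformation equivalent.
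\end{lem}

\begin{proof}
This is the usual simultaneous contraction of rational singularities; cf.\ \cite{Wa}. Let $s\in S^\circ$. By Nakai's criterion, $A_D$ descends to an ample divisor on $\bar V_s=V_s\cup D_s$. Replacing it by a multiple, we may assume that it is very ample there and that $H^1(X_s,A_D)=H^1(\bar V_s,A_D)=0$. Its sections then lift, and near $s$ they define a morphism $\varphi:\cX\to\PP^m\times S_\Delta$.

The higher direct images of $\cO_{X_s}$ under $\varphi_s$ vanish. By cohomology and base change, after shrinking the base, the higher direct images of $\cO_\cX$ vanish, and $\varphi_*\cO_\cX$ is flat over the base and commutes with base change. So the Stein factorization of $\varphi$ is a flat family of normal surfaces with rational singularities. In each fiber it contracts exactly the curves disjoint from the boundary, and the boundary supports an ample divisor. Removing $\cD$ gives a flat family of affine surfaces, whose resolution is minimal by (P3). Since $S_\Delta$ is irreducible, any two such neighborhoods meet.
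\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The `only if' part follows from Proposition \ref{invariance} and Theorem \ref{compare}.

For the converse, note that two surfaces as in the theorem with the same graph are deformation equivalent, by Lemmas \ref{family} and \ref{blowdown}. It is therefore enough to show the following. If $\Delta$ is a graph of $V$ and $\Delta'$ is obtained from it by one move, then $\Delta'$ is a graph of some $V_s$ with $s\in S^\circ\subseteq S_\Delta$.

For (B) and its inverse we only change the completion of $V$ and use Lemma \ref{rule}. Let $\Delta$ and $\Delta'$ differ by a reversion. They arise from $\hat\Delta_0$ and $\hat\Delta_0^\vee$ by the same operations, and we may perform the operations (F) last. Choose a general $s\in S^\circ$. In $X_s$ contract one feather for each operation (F), and then the boundary curves created by the operations (B). By Lemmas \ref{factor} and \ref{rule} we obtain a pair with graph $\hat\Delta_0$. By Lemma \ref{matching} it has a second regular ruling, with graph $\hat\Delta_0^\vee$. Its pullback to $X_s$ has graph $\Delta'$, again by Lemma \ref{rule}.
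\end{proof}

\section{Complements}

\subsection{When reversions are needed}

Every vertex $C\neq H$ of a normalized graph has a multiplicity, namely that of $C$ in its fiber. Call a branch at $H$ {\em special} if $\delta$ vanishes on all its vertices of multiplicity one. Such a branch is either a whole fiber, or it belongs to a fiber all of whose feathers are multiple.

\begin{cor}\label{norev}
In Theorem \ref{main} assume that $\Delta$ has genus $g>0$ or has at least three special branches. Then $V$ and $V'$ are deformation equivalent if and only if $\Delta$ and $\Delta'$ are connected by blowups and blowdowns.
\end{cor}

\begin{proof}
A branch created by an outer blowup at $H$ is not special, and it remains so under further operations. Thus (B) preserves the number of special branches. A graph that occurs in a reversion has genus $0$ and at most two special branches, since $H$ has at most two neighbors in a zigzag.
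\end{proof}

The next example shows that reversions cannot be omitted in general, even for surfaces that have no ruling of affine type.

\begin{exa}\label{example}
In the Hirzebruch surface $\mathbb F_2$ let $R$ be the negative section, and let $H$ and $B$ be two fibers. Perform boundary blowups at two points of $B\setminus R$, creating curves $C_1$ and $C_2$. Then create one feather $E_i$ on each $C_i$. The divisors
\[
R+C_2+2(B+C_1+E_1)\quad\text{and}\quad R+C_1+2(B+C_2+E_2)
\]
are fibers of two rulings, both with section $H$. Create one more feather at a general point of $C_1$. We obtain a pair $(X_1,D_1)$, whose open part is affine, as one sees from the ruling $|H|$. The two rulings with section $H$ have $(\delta(C_1),\delta(C_2))=(2,0)$ and $(1,1)$ respectively.

At each of two general points of $H$ perform $n$ successive general outer blowups, followed by a feather blowup on the last curve. This gives a pair $(X,D)$ in which $H^2=-2$. The branches at $H$ are two chains of $n$ curves of weight $-2$, and the fork $R+B+C_1+C_2$ with weights $-2,-2,-3,-2$. Condition (P2) holds for $n\ge2$, since $-2+\frac78+\frac{2n}{n+1}>0$.

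We claim that $V=X\setminus D$ contains no complete curve if $n\gg0$, so that it is affine. The image $C\subseteq X_1$ of such a curve has constant multiplicity, say $c_1$ and $c_2$, along the two clusters of $n+1$ points. It meets $D_1$ only in $H$, with $m=C\cdot H=c_1+c_2>0$. Its degree with respect to the ample divisor $A_{D_1}$ is a fixed multiple of $m$. By the Hodge index theorem and the genus formula,
\[
(n+1)\bigl(c_1(c_1-1)+c_2(c_2-1)\bigr)\le 2p_a(C)\le\gamma m^2
\]
with $\gamma$ independent of $n$. For $m\ge3$ the left side is at least $(n+1)m^2/6$, so $m\le2$ for large $n$. Curves of bounded degree form a bounded family, and each of those with $m\le2$ passes through at most two clusters of the given shape. The clusters depend on $n+1$ parameters. So for large $n$ a general cluster lies on none of these curves, which proves the claim.

All weights of $D$ are $\le-2$, so every SNC completion of $V$ dominates $X$. In particular no completion has a $0$-curve in its boundary, and $V$ has no ruling of affine type. The two rulings above are regular on $X$ and have the same section $H$. Their graphs are not isomorphic. Being minimal, they are not connected by blowups and blowdowns either.
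\end{exa}

\subsection{The diffeomorphism type}

We work now over $\CC$, and use two results of Li and Liu on closed symplectic four-manifolds with $b^+=1$. First, cohomologous symplectic forms have the same canonical class \cite[Proposition 4.1]{LL}. Second, if a class $E$ with $E^2=K\cdot E=-1$ is represented by a smoothly embedded sphere, then it is represented by a symplectic sphere \cite[Lemma 3.5]{LL}.

\begin{proof}[Proof of Theorem \ref{diff}]
Say that two pairs have the same {\em smooth type} if there is a diffeomorphism as in the theorem. In this case every boundary blowup of one pair can be matched by a boundary blowup of the other. Hence having completions of the same smooth type is a transitive relation. The `only if' part now follows from Ehresmann's theorem.

Conversely, let $(X,D)$ and $(X',D')$ have the same smooth type. After matching blowups both have regular rulings, with graphs $\Delta$ and $\Delta'$. By Theorem \ref{main} we must show that these are equivalent. We may replace the pairs by very general members of the families over $S_\Delta$ and $S_{\Delta'}$. The divisor $A_D$ remains ample, since ampleness is an open condition. Identify the cohomology of $X$ and $X'$ by the diffeomorphism. The class $A_D$ is ample on both surfaces, so $K_X=K_{X'}$ by the first result of Li and Liu.

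If the genus is positive, then $F$ generates the image of the cup product $H^1\times H^1\to H^2$ and has $A_D\cdot F>0$. So the fiber classes agree, and $\Delta\cong\Delta'$ by \eqref{delta}.

Let the genus be $0$. We use the notation of the proof of Theorem \ref{compare}, with primes for $X'$. Choose a general class $A$ near $A_D$. It is ample and good on both surfaces.

We claim that every component $R\not\subseteq D$ of $N_A$ is a $(-1)$-curve. It is a feather of $X\to\tZ_A$, so otherwise some later center would lie on it. Move the centers of the outer and feather blowups of $X\to\tZ_A$ into general position. In this deformation the class of $R$ becomes that of a $(-1)$-curve minus a nonzero effective class, so it is no longer effective. On the other hand, by the proof of Proposition \ref{invariance} the nearby fibers, with their induced bases, are members of the family over $S_\Delta$. A class that is effective on the very general member is effective on every member. This contradiction proves the claim, and the same holds on $X'$.

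By the second result of Li and Liu, the class of a $(-1)$-curve of $X$ is positive on all K\"ahler classes of $X'$, so it is pseudoeffective on $X'$. The boundary classes are effective on both surfaces, and $P_A$ lies in the closure of the common positive cone. Thus $P_A$ and all components of $N_A$ are pseudoeffective on $X'$, and the same is true with the roles exchanged. It follows that $\tau(A)=\tau'(A)$. So
\[
P_A+N_A=\Theta_A=P'_A+N'_A .
\]

Suppose first that $A$ is of type (I) on one of the surfaces, say $X'$. Any nef class of $X$ orthogonal to $\Theta_A$ is orthogonal to $P_A'\neq0$. By the Hodge index theorem it is proportional to $P_A'$. Hence $A$ is not of type (II) on $X$, and the rulings $\pi_A$ and $\pi_A'$ have the same fiber class. By \eqref{delta} they have the same graph.

Suppose now that $A$ is of type (II) on both surfaces. The components of $N'_A$ are pseudoeffective on $X$ and orthogonal to the pullback of an ample class from $Z_A$. So they are nonnegative combinations of the components of $N_A$, and vice versa. As both sets are linearly independent, they consist of the same boundary classes and the same classes of $(-1)$-curves. Contracting these $(-1)$-curves, we obtain two pairs with the same lattice, canonical class and boundary classes. By Proposition \ref{delpezzo}, the open part of the first has a ruling of affine type. Perform the blowups from the proof of Lemma \ref{extend}(c) on both pairs. They yield rulings of $X\setminus D$ and $X'\setminus D'$ with the same fiber class on matching completions, and hence with the same graph.

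In both cases Theorem \ref{compare} shows that $\Delta$ and $\Delta'$ are equivalent.
\end{proof}

\end{document}
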